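# Periods of multiplicative connections: Lie theory without simple connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pugliese, Sparano and Vitagliano proved that multiplicative connections in the tangent bundle of a source-simply connected Lie groupoid correspond bijectively to infinitesimally multiplicative (IM) connections. We solve the integration problem for every source-connected Lie groupoid, and for connections in every VB-groupoid over it: an IM connection integrates exactly when certain periods vanish. For proper groupoids we decide when multiplicative connections exist and determine exactly which periods occur. In particular, the tangent bundle of a proper groupoid has a multiplicative connection if and only if the groupoid is regular with abelian isotropy Lie algebras. We also classify multiplicative connections over any Hausdorff groupoid and prove Morita invariance.

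## 1. Introduction

### Known results

A linear connection in the tangent bundle of a Lie groupoid $G\rightrightarrows M$ is *multiplicative* if source, target and multiplication preserve it. The main theorem of Pugliese, Sparano and Vitagliano is the following.

> **Theorem [PSV].** A multiplicative connection in $TG$ differentiates to an IM connection on the Lie algebroid $A$ of $G$. If $G$ is source-simply connected, differentiation is a bijection between multiplicative connections and IM connections.

They also show that existence forces $G$ to be regular with abelian isotropy Lie algebras, and they define an obstruction class. They prove existence in special cases, including submersion groupoids and source-simply connected transitive groupoids with abelian isotropy Lie algebras. They leave VB-groupoids and differentiable stacks for future work.

The infinitesimal obstruction is the Atiyah class of $A[1]$ [MSX], described for regular algebroids by Xiang [X]. Lau and Mărcuț [LM], extending [FM], include the connections of [PSV] in a general theory of multiplicative Ehresmann connections. They prove existence for Morita fibrations, proper uniform fibrations, and proper or locally trivial families. The projection $TG\to G$ is in general none of these. For ordinary representations, obstructions to compatible connections appear in [LTX, Gr]. To my knowledge, the theorem above is still the strongest integration theorem for multiplicative linear connections.

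### Notation

Let $\rho:A\to TM$ be the anchor, $G_x$ the isotropy group at $x$, $\mathfrak g_x=\ker\rho_x$, and $\nu_x=T_xM/\rho(A_x)$.

Let $V\rightrightarrows E$ be a VB-groupoid over $G$. Its core is $C=(\ker s)|_M$, and we put
$$\partial=t|_C:C\to E,\qquad K_x=\ker\partial_x,\qquad N_x=\operatorname{coker}\partial_x .$$
The groupoid $G$ acts on the families $\nu$, $K$ and $N$, even if their dimensions jump. The setting of [PSV] is
$$V=TG,\qquad \partial=\rho,\qquad K_x=\mathfrak g_x,\qquad N_x=\nu_x .$$
We write $\operatorname{Lie}:\operatorname{Mult}(V)\to\operatorname{IM}(V)$ for the differentiation map from multiplicative connections to IM connections (see §2).

Let $q:\tilde G\to G$ be the canonical morphism from the source-simply connected groupoid of $A$, and let $\Lambda$ be its kernel. The projection $\Lambda\to M$ is a local diffeomorphism with fibres $\Lambda_x=\pi_1(s^{-1}(x),1_x)$. If $G$ is source-connected, conjugation in $\tilde G$ induces an action of $G$ on the abelianizations $H_1(s^{-1}(x))$. This is also the action induced by right translations. Let $\mathcal P(V)$ be the vector space of $G$-equivariant families of homomorphisms
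$$p_x:\pi_1(s^{-1}(x),1_x)\longrightarrow \operatorname{Hom}(\nu_x\otimes N_x,K_x)$$
that are smooth as maps $\Lambda\to T^*M\otimes\operatorname{Hom}(E,C)$.

### New results

**Theorem A (integration).** *Let $G$ be source-connected. There is a canonical affine map $\operatorname{per}:\operatorname{IM}(V)\to\mathcal P(V)$ such that $\operatorname{Lie}$ is a bijection from $\operatorname{Mult}(V)$ onto $\operatorname{per}^{-1}(0)$. In particular, every IM connection integrates uniquely to $V$ provided that*
$$\operatorname{Hom}_{G_x}\big(H_1(s^{-1}(x)),\ \operatorname{Hom}(\nu_x\otimes N_x,K_x)\big)=0\tag{$*$}$$
*for all $x$ in a dense subset of $M$.*

For $V=TG$ the periods lie in $\operatorname{Hom}(\nu_x\otimes\nu_x,\mathfrak g_x)$, and Proposition 4 gives an integral formula for them. The bijection of [PSV] therefore holds for all source-connected transitive groupoids and foliation groupoids, whatever the topology of their source fibres. It also holds when $H^1(s^{-1}(x);\mathbb R)=0$ on a dense set, a condition familiar from the van Est theorem [C].

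The next theorem settles existence for proper groupoids and shows that Theorem A is sharp.

**Theorem B (proper groupoids).** *Let $G$ be proper.*

1. *The following are equivalent:*
   - *(i) $V$ has a multiplicative connection;*
   - *(ii) $\operatorname{IM}(V)\neq\emptyset$;*
   - *(iii) $\partial$ has locally constant rank, and the identity component of each $G_x$ acts trivially on $K_x$ and $N_x$.*

   *For $V=TG$, condition (iii) says exactly that $G$ is regular with abelian isotropy Lie algebras.*
2. *If these conditions hold and $G$ is source-connected, then $\operatorname{per}$ is surjective. Hence $\operatorname{Lie}$ is bijective if and only if $\mathcal P(V)=0$.*
3. *If in addition $G$ is regular and $s$ is proper, then $\operatorname{Lie}$ is bijective if and only if $(*)$ holds for every $x$.*

For general $G$, call a connection on a representation $Q$ *basic* if the action $s^*Q\to t^*Q$ is parallel. Such connections are called invariant in [FM, Gr]. When $\partial$ has locally constant rank, $W=\operatorname{Hom}(N,K)$ is a representation, and $V$ has a characteristic class $[\omega]\in H^2(G;W)$ [GM], recalled in §4. Let $H^{k,1}(G;W)$ be the $k$-th cohomology of the $W$-valued 1-forms on the nerve of $G$. In §2 we define gauge transformations. They make $\operatorname{Mult}(V)$ the set of objects of a groupoid $\operatorname{Conn}(V)$.

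**Theorem C (classification).** *Let $G$ be Hausdorff. If $V$ has a multiplicative connection, then $\partial$ has locally constant rank and the connection induces basic connections on $K$ and $N$. When $\partial$ has locally constant rank, a pair of basic connections on $K$ and $N$ arises in this way if and only if*
$$[\nabla^W\omega]=0\quad\text{in }H^{2,1}(G;W),$$
*where $\nabla^W$ is the induced connection on $W$. The gauge classes inducing such a pair form an affine space over $H^{1,1}(G;W)$.*

**Theorem D (Morita invariance).** *If $G$ and $G'$ are Morita equivalent, then $\operatorname{Conn}(TG)$ and $\operatorname{Conn}(TG')$ are equivalent groupoids. Thus the existence of a multiplicative connection, and the set of gauge classes up to bijection, depend only on the differentiable stack of $G$.*

**Conventions.** Object manifolds and source fibres are Hausdorff and paracompact. Arrow manifolds may be non-Hausdorff, except in Theorems B and C, since "proper" includes Hausdorff. Ranks of vector bundles are locally constant. Curves are smooth, and their domains may be shrunk.

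## 2. Preliminaries

We write $s,t$ for the source and target of every groupoid, so $sX=ds(X)$ for $X\in TG$. For $g\in G$, $k\in K_{s(g)}$ and $v\in V_g$, the actions on $K$ and $N$ are
$$g\cdot k=0_g\,k\,0_{g^{-1}},\qquad g\cdot[sv]=[tv].$$
We have $V|_M=E\oplus C$. The interchange law $(v+v')(w+w')=vw+v'w'$ gives, whenever the products are defined,
$$(1_e+c)(1_{e'}+c')=1_{e'}+c+c',\qquad c^{-1}=1_{\partial c}-c,\tag{1}$$
$$v\,(1_{sv}+k)\,v^{-1}=1_{tv}+g\cdot k.\tag{2}$$

### Multiplicative connections

Given a linear connection $\nabla$ in $V\to G$, let $Dv$ denote the covariant derivative of a curve $v$ in $V$. Call $\nabla$ *multiplicative* if, for all composable curves $v,w$, the curves $Dv,Dw$ are composable and
$$D(vw)=Dv\cdot Dw.\tag{3}$$
Equivalently, the *connector* $\kappa:TV\to V$, defined by $\kappa(\dot v)=Dv$, is a groupoid morphism. Then $D1_e=1_{De}$ defines a connection in $E$, and $D$ commutes with $s$, $t$ and inversion. For $V=TG$ this is the definition of [PSV].

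**Lemma 1.** *If $V$ has a multiplicative connection, then condition (iii) of Theorem B holds, and the connection induces basic connections on $K$ and $N$.*

*Proof.* Since $D$ commutes with $s$ and $t$, it preserves $C$ and commutes with $\partial$. Thus $\partial$ is parallel, so it has locally constant rank, and $K$ and $N$ inherit connections.

By (3) and $D0_g=0_g$, we have $D(g\cdot k)=g\cdot Dk$. Also $D[tv]=[tDv]=g\cdot D[sv]$. So both connections are basic.

For a basic connection on $Q$, take a curve $g$ in $G_x$ and a constant $z\in Q_x$. Then $\frac{d}{d\tau}(g\cdot z)=D(g\cdot z)=0$. So the identity component of $G_x$ acts trivially. ∎

### Gauge transformations

Let $V',V''$ be VB-groupoids over $G$. A form $S\in\Omega^1(G;\operatorname{Hom}(V',V''))$ is *multiplicative* if $S:TG\times_GV'\to V''$ is a groupoid morphism. By the interchange law, $\operatorname{Mult}(V)$ is empty or an affine space over the multiplicative $\operatorname{End}V$-valued forms.

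Each $U\in\Omega^1(M;\operatorname{Hom}(E',C''))$ defines a multiplicative form
$$U^\sharp(X,v)=U(tX,tv)\cdot 0_g\cdot U(sX,sv)^{-1},\qquad X\in T_gG,\ v\in V'_g .$$
For $V'=V''=TG$, this is the coboundary $\bar\delta U$ of [PSV]. We define $\operatorname{Conn}(V)$ to be the action groupoid of the *gauge action* $\nabla\mapsto\nabla+U^\sharp$ of $\Omega^1(M;\operatorname{Hom}(E,C))$ on $\operatorname{Mult}(V)$.

The form $U^\sharp$ vanishes on $K$, and its base map $\partial U$ takes values in $\operatorname{im}\partial$. So gauge transformations do not change the induced connections on $K$ and $N$.

### IM connections

The Lie algebroid $\mathfrak v$ of $V$ is a vector bundle over $A$, whose scalar multiplication is obtained by differentiating that of $V$ [BCH]. An *IM connection* is a linear connection in $\mathfrak v\to A$ whose connector $T\mathfrak v\to\mathfrak v$ is a Lie algebroid morphism. Here $T\mathfrak v$ is the tangent algebroid over $TE$. The next lemma uses the homogeneity method of [BCH].

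**Lemma 2.** *Differentiating connectors gives an affine map $\operatorname{Lie}:\operatorname{Mult}(V)\to\operatorname{IM}(V)$. It is bijective if $G$ is source-simply connected.*

*Proof.* Let $\pi:V\to G$ and $\mathrm{pr}:TV\to V$ be the projections. Let $h_r$ and $m_r$ be multiplication by $r\in\mathbb R$ in these two bundles. Put $\iota(v)=\frac{d}{d\tau}\big|_0\tau v$. A smooth map $\kappa:TV\to V$ is a connector if and only if
$$\pi\kappa=\pi\,\mathrm{pr},\qquad \kappa\, m_r=h_r\kappa=\kappa\,Th_r\ \ (r\in\mathbb R),\qquad \kappa\iota=\mathrm{id}.\tag{4}$$
Indeed, smooth homogeneous maps of degree one are linear. So in coordinates (4) says that $\kappa(g,v,\dot g,\dot v)=(g,\dot v+\Gamma_g(\dot g,v))$ with $\Gamma_g$ bilinear.

The maps $\pi,\mathrm{pr},h_r,m_r,Th_r,\iota$ are groupoid morphisms. Under the canonical isomorphism $\operatorname{Lie}(TV)\cong T\mathfrak v$, which exchanges the order of two derivatives [Ma], they differentiate to the corresponding maps for $\mathfrak v$. So $\operatorname{Lie}(\kappa)$ is a connector. Addition is also a morphism, so differentiation is affine.

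The source fibres of $V$ are affine bundles over those of $G$, and those of $TV$ are affine bundles over those of $V$. If $G$ is source-simply connected, then so are $V$ and $TV$. By Lie's second theorem [MM], an IM connector integrates to a unique morphism $\kappa$. The two sides of each identity in (4) are then morphisms with the same derivative, so they agree. ∎

For any $G$, the pullback $q^*V$ has algebroid $\mathfrak v$. We obtain an identification
$$\operatorname{IM}(V)\cong\operatorname{Mult}(q^*V),\quad\text{under which }\operatorname{Lie}=q^*.\tag{5}$$
For $V=TG$, the theorem of [PSV] gives the same identification for their IM connections. So all our statements apply verbatim to their definition.

## 3. Descent and periods

Let $\phi:G'\to G$ be a morphism of one of two types:

- **(a)** $q:\tilde G\to G$, with $G$ source-connected;
- **(b)** the projection $M'\times_MG\times_MM'\to G$, where $f:M'\to M$ is a surjective submersion.

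Its kernel $R=\phi^{-1}(M)$ is $\Lambda$ in case (a) and $M'\times_MM'$ in case (b). In both cases $\phi$ is a surjective submersion, and composable pairs of curves lift locally to composable pairs. Moreover, any two lifts $g_1,g_2$ of a curve satisfy $g_2=rg_1r'$ for some curves $r,r'$ in $R$.

Write elements of $\phi^*V$ as pairs $(g',v)$, and let $\nabla'\in\operatorname{Mult}(\phi^*V)$. Take a curve $r$ in $R$ and a curve $e$ in $E$ over $\phi(r)$. The $V$-component of $D(r,1_e)$ lies in $V|_M=E\oplus C$. Denote its $C$-component by $\Theta(\dot r)e$. By the Leibniz rule this is tensorial in $e$, so
$$\Theta\in\Omega^1(R;\phi^*\operatorname{Hom}(E,C)).$$
Apply (3) to $(r,1_e)(r',1_e)=(rr',1_e)$ and use (1). This gives
$$\Theta(XY)=\Theta(X)+\Theta(Y)\quad\text{for composable }X,Y\in TR.\tag{6}$$
Also by (1),
$$\text{adding }U^\sharp\text{ to }\nabla'\text{ adds }t^*U-s^*U\text{ to }\Theta.\tag{7}$$

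**Lemma 3.** *The map $\phi^*:\operatorname{Mult}(V)\to\operatorname{Mult}(\phi^*V)$ is injective. Its image consists of the connections with $\Theta=0$.*

*Proof.* Injectivity holds because curves lift locally. For a pulled-back connection, $D(r,1_e)=(r,1_{De})$, so $\Theta=0$.

Conversely, suppose $\Theta=0$. Then the $V$-component of every $D(r,1_e)$ is a unit. Let $v$ be a curve in $V$, and let $g_1$ and $g_2=rg_1r'$ be two lifts of its base curve. Applying $D$ to
$$(g_2,v)=(r,1_{tv})\,(g_1,v)\,(r',1_{sv})$$
shows that $D(g_1,v)$ and $D(g_2,v)$ have the same $V$-component. Hence the pullbacks of $\nabla'$ by local sections of $\phi$ glue to a connection $\nabla$ with $\phi^*\nabla=\nabla'$. It satisfies (3) because composable pairs lift. ∎

### Proof of Theorem A

By (5), an IM connection is a multiplicative connection in $q^*V$. Let $\Theta$ be its form on $\Lambda$. For $\lambda\in\Lambda_x$, identify $T_\lambda\Lambda$ with $T_xM$ and define
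$$\operatorname{per}(\lambda)=\Theta_\lambda\in\operatorname{Hom}(T_xM\otimes E_x,C_x).$$
For a curve $\lambda$ in $\Lambda$ over a curve $x$ in $M$, this means
$$D(\lambda,1_e)=\big(\lambda,\ 1_{De}+\operatorname{per}(\lambda)(\dot x,e)\big).\tag{8}$$
The period is smooth in $\lambda$ and affine in the connection. It is a homomorphism on each $\Lambda_x$ by (6). The target of the left side of (8) is $De$. So $\partial\operatorname{per}(\lambda)=0$, and $\operatorname{per}(\lambda)$ takes values in $K_x$.

Now let $(g,v)$ be a curve in $q^*V$, and let $\lambda$ be a curve in $\Lambda$ over $s(g)$. Apply $D$ to
$$(g,v)\,(\lambda,1_{sv})\,(g,v)^{-1}=(g\lambda g^{-1},1_{tv}).$$
Using (8) and (2), we obtain
$$\operatorname{per}(g\lambda g^{-1})(tX,tv)=g\cdot\big(\operatorname{per}(\lambda)(sX,sv)\big)\tag{9}$$
for all $X\in T_g\tilde G$, $v\in V_{q(g)}$ and $\lambda\in\Lambda_{s(g)}$.

Put $g=1_x$ in (9). Taking $X=a\in A_x$ and $v=1_e$ gives $\operatorname{per}(\lambda)(\rho a,e)=0$. Taking $X=1_Y$ with $Y\in T_xM$, and $v=c\in C_x$, gives $\operatorname{per}(\lambda)(Y,\partial c)=0$. Hence
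$$\operatorname{per}(\lambda)\in\operatorname{Hom}(\nu_x\otimes N_x,K_x).$$
For general $g$, equation (9) now says that the periods are equivariant. So they define an element of $\mathcal P(V)$.

By (5) and Lemma 3, $\operatorname{Lie}$ is a bijection onto $\operatorname{per}^{-1}(0)$.

Finally, suppose $(*)$ holds on a dense set. Its preimage in $\Lambda$ is dense, because $\Lambda\to M$ is open. Every element of $\mathcal P(V)$ vanishes on this preimage, hence everywhere by continuity. ∎

### A formula for the periods

Let $V=TG$, and let $\tilde\nabla$ be the connection on $\tilde G$ integrating a given IM connection. In [PSV], the first component of the IM connection is the second-order operator
$$\mathcal F:\Gamma(A)\to\Gamma(T^*M\otimes T^*M\otimes A),\qquad \mathcal F(a)=\mathrm{pr}_A\big(\mathcal L_{\vec a}\tilde\nabla\big)\big|_{TM\otimes TM}.$$
Here $\vec a$ is the right-invariant extension of $a$.

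For a local bisection $b$, put $L_b(g)=b(t(g))\,g$. For $a\in A_x$, put $\operatorname{Ad}_b a=dL_b(a)\cdot0_{b(x)^{-1}}$.

**Proposition 4.** *Let $b_\tau$, $0\le\tau\le1$, be a smooth family of local bisections of $G$ near $x$, with $b_0=b_1=1$. Put $\gamma(\tau)=b_\tau(x)$ and $\varphi_\tau=t\circ b_\tau$. Define local sections $a_\tau$ of $A$ by $\partial_\tau b_\tau=\vec a_\tau\circ b_\tau$. Then*
$$\operatorname{per}([\gamma])(X,Y)=\int_0^1\operatorname{Ad}_{b_\tau}^{-1}\,\mathcal F(a_\tau)(d\varphi_\tau X,d\varphi_\tau Y)\,d\tau .$$
*The square of every element of $\Lambda_x$ is represented by such a family. So this formula determines all periods.*

*Proof.* For a map $\psi$ between manifolds with connections, define the tensor $\operatorname{Hess}\psi(\dot y,Y)=D(d\psi\,Y)-d\psi(DY)$, where $Y$ is a vector field along the curve $y$.

Let $b$ be a local bisection of $\tilde G$. Since $s\circ b=\mathrm{id}$, the tensor $\operatorname{Hess}b$ takes values in $\ker ds$. Applying (3) to $dL_b(Y)=db(tY)\cdot Y$ gives
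$$\operatorname{Hess}L_b(X,Y)=\operatorname{Hess}b(tX,tY)\cdot0_g,\qquad X,Y\in T_g\tilde G .$$
We have $L_b^*\tilde\nabla-\tilde\nabla=dL_b^{-1}\operatorname{Hess}L_b$, and $L_b$ commutes with right translations. Differentiating in $b$ at the unit bisection therefore gives
$$(\mathcal L_{\vec a}\tilde\nabla)(X,Y)=\mathcal F(a)(tX,tY)\cdot0_g .$$

Lift $b_\tau$ to bisections $\tilde b_\tau$ of $\tilde G$ with $\tilde b_0=1$. Then $\lambda=\tilde b_1$ is a local section of $\Lambda$ through $[\gamma]$, and $L_{\tilde b_\tau}$ is the flow of $\vec a_\tau$. So
$$L_\lambda^*\tilde\nabla-\tilde\nabla=\int_0^1L_{\tilde b_\tau}^*\big(\mathcal L_{\vec a_\tau}\tilde\nabla\big)\,d\tau .$$
Evaluate at $1_x$ on $X,Y\in T_xM$. The right side is the stated integral. The left side is $\operatorname{per}([\gamma])(X,Y)$, by (8) and $q\circ L_\lambda=q$.

For the last assertion, let $\gamma$ be any smooth loop in $s^{-1}(x)$ based at $1_x$. Extend its right logarithmic derivative to a compactly supported time-dependent section of $A$. This generates bisections $b_\tau$ with $b_0=1$ and $b_\tau(x)=\gamma(\tau)$. Following $b_\tau$ by $b_\tau b_1$ traverses $\gamma$ twice. It ends at $b=b_1^2$, which satisfies $b(x)=1_x$ and $\det d(t\circ b)_x>0$.

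It remains to join $b$ to $1$ through local bisections passing through $1_x$. Use a chart in which $s$ is a projection and the units form the zero section. Such bisections are then the germs $\beta:(M,x)\to(A_x,0)$ with $\det(1+\rho\,d\beta_x)\ne0$. We can deform $\beta$ linearly to its linear part. The set of linear maps $B$ with $\det(1+\rho B)>0$ is connected, because it is the preimage of $GL^+(\operatorname{im}\rho_x)$ under the affine surjection $B\mapsto(1+\rho B)|_{\operatorname{im}\rho_x}$. This gives the required path. ∎

## 4. Morita invariance and classification

For a vector bundle $F\to M$, let $P(F)=t^*F\oplus s^*F$ be the VB-groupoid with product
$$(z,g,z')(z',h,z'')=(z,gh,z'').$$
Any connection in $F$ induces a multiplicative connection $\nabla^P$ in $P(F)$.

**Lemma 5.** *The functor $\operatorname{Conn}(V)\to\operatorname{Conn}(V\oplus P(F))$ given by $\nabla\mapsto\nabla\oplus\nabla^P$ and $U\mapsto U\oplus0$ is an equivalence.*

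*Proof.* We claim that if $V'$ or $V''$ is $P(F)$, then every multiplicative $\operatorname{Hom}(V',V'')$-valued form $S$ equals $U^\sharp$ for a unique $U$.

If $V''=P(F)$, then $S$ is determined by its base map $TM\otimes E'\to F$. The base map of $U^\sharp$ is $\partial U$, and $\partial$ is invertible for $P(F)$. This proves the claim in that case.

If $V'=P(F)$, then $S=U^\sharp$ forces $U(Y,z)=S(1_Y,(z,1,0))$. This element lies in the core of $V''$. For this choice of $U$, we get $S=U^\sharp$ by applying $S$ to the factorization
$$(X,(z,g,z'))=(1_{tX},(z,1,0))\cdot(X,0_g)\cdot(1_{sX},(z',1,0))^{-1}.$$

Now let $\nabla'\in\operatorname{Mult}(V\oplus P(F))$. Its $V$–$V$ block $\nabla$ is multiplicative, because the inclusion of $V$ and the projection onto $V$ are morphisms. The form $\nabla'-\nabla\oplus\nabla^P$ has zero $V$–$V$ block, so by the claim it equals some $U^\sharp$. Thus the functor is essentially surjective.

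By uniqueness in the claim, a gauge transformation from $\nabla_1\oplus\nabla^P$ to $\nabla_2\oplus\nabla^P$ has only a $V$–$V$ block. Thus the functor is fully faithful. ∎

**Lemma 6.** *For $\phi$ of type (b), the functor $\phi^*:\operatorname{Conn}(V)\to\operatorname{Conn}(\phi^*V)$ is an equivalence.*

*Proof.* We use the standard contraction for the fibre powers of a submersion [Mu]; compare also [dHO]. Let $\nabla'\in\operatorname{Mult}(\phi^*V)$, with form $\Theta$ on $M'\times_MM'$. Choose local sections $\sigma_i$ of $f$ and a partition of unity $\chi_i$ subordinate to their domains. Put
$$U=\sum_i(\chi_i\circ f)\,(\mathrm{id},\sigma_i\circ f)^*\Theta .$$
By (6), $\Theta=t^*U-s^*U$. By (7) and Lemma 3, $\nabla'-U^\sharp$ is a pullback. This proves essential surjectivity.

Suppose $\phi^*\nabla_2=\phi^*\nabla_1+U'^\sharp$. By (7), $t^*U'=s^*U'$ on $M'\times_MM'$. So $U'=f^*U_0$ for a unique $U_0$, and then $\nabla_2=\nabla_1+U_0^\sharp$. This proves full faithfulness. ∎

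### Proof of Theorem D

Morita equivalent groupoids have isomorphic pullbacks along suitable surjective submersions. So it suffices to treat $\phi:G'\to G$ of type (b). A splitting $TM'\cong f^*TM\oplus\ker df$ gives an isomorphism of VB-groupoids
$$TG'=TM'\times_{TM}TG\times_{TM}TM'\cong\phi^*TG\oplus P(\ker df).$$
Lemmas 6 and 5 give $\operatorname{Conn}(TG)\simeq\operatorname{Conn}(\phi^*TG)\simeq\operatorname{Conn}(TG')$. ∎

### Proof of Theorem C

The first assertion is Lemma 1. Assume now that $\partial$ has locally constant rank.

*Reduction to $\partial=0$.* We recall the decomposition of [GM]. Put $F=\operatorname{im}\partial$. Choose a projection $r:E\to F$ and a right inverse $j:F\to C$ of $\partial$. The morphisms
$$P(F)\to V,\quad (z,g,z')\mapsto j(z)\,0_g\,j(z')^{-1},\qquad\qquad V\to P(F),\quad v\mapsto(r\,tv,\ g,\ r\,sv)$$
compose to the identity of $P(F)$. So $V\cong V_0\oplus P(F)$, where $V_0$ has core $K$, object bundle $N$, and $\partial=0$. By Lemma 5 and the gauge invariance of the induced pair, we may assume $V=V_0$.

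*The cocycle $\omega$.* Since $G$ is Hausdorff, $t:V\to t^*N$ has a linear right inverse $\sigma$. Every element of $V_g$ is uniquely of the form
$$(k,g,n)=k\cdot0_g+\sigma(g,n),\qquad k\in K_{t(g)},\ n\in N_{t(g)}.$$
It has target $n$ and source $g^{-1}\cdot n$. By the interchange law, the product is
$$(k,g,n)(k',h,g^{-1}\cdot n)=\big(k+g\cdot k'+\omega(g,h)n,\ gh,\ n\big),\tag{10}$$
with $\omega(g,h)\in W_{t(g)}$. Associativity says that $\omega$ is a 2-cocycle. Its class is the one in the statement.

Forms on the nerve take values in $W$ at the target of the first arrow. In low degrees the simplicial differential is
$$\delta U(X)=g\cdot U(sX)-U(tX),\qquad \delta\theta(X,Y)=g\cdot\theta(Y)-\theta(XY)+\theta(X),$$
where $X\in T_gG$.

*The connections.* A multiplicative connection satisfies $D(k\cdot0_g)=Dk\cdot0_g$ and $tD=Dt$. It therefore has the form
$$D(k,g,n)=(Dk+\theta(\dot g)n,\ g,\ Dn)\tag{11}$$
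for a unique $\theta\in\Omega^1(G;t^*W)$.

Conversely, take basic connections on $K$ and $N$ and any $\theta$. Formula (11) defines a connection that preserves composability. The $K$-component of $D$ applied to the product (10) is
$$Dk+g\cdot Dk'+(\nabla^W\omega)(\dot g,\dot h)\,n+\omega(g,h)Dn+\theta(\dot g\dot h)\,n .$$
The $K$-component of the product of the two derivatives is
$$Dk+\theta(\dot g)\,n+g\cdot Dk'+(g\cdot\theta(\dot h))\,n+\omega(g,h)Dn .$$
The $N$-components are both $Dn$. So (11) is multiplicative if and only if
$$\delta\theta=\nabla^W\omega .$$

Since $\nabla^W$ is basic, it commutes with $\delta$, so $\nabla^W\omega$ is a cocycle. The equation is solvable exactly when its class vanishes. The solutions then form an affine space over the $\delta$-closed forms on $G$. Finally, the gauge transformation $U\in\Omega^1(M;W)$ replaces $\theta$ by $\theta-\delta U$. ∎

## 5. Proper groupoids

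We use four standard facts about a proper groupoid $G$.

- **(P1)** [C] There is a smooth, right-invariant family of probability densities $\mu_x$ on the source fibres, with $s$ proper on its support. Moreover, $H^k(G;Q)=0$ for all $k\ge1$ and all representations $Q$.
- **(P2)** [Z, CS] Each $x$ lies on a submanifold $\Sigma$, transverse to the orbits, such that $G|_\Sigma\cong G_x\ltimes B$. Here $B$ is a ball in an orthogonal representation of the compact group $G_x$, and $x$ corresponds to its centre $0$.
- **(P3)** [CM] Every cover of $M$ by invariant open sets has a subordinate invariant smooth partition of unity.
- **(P4)** [CM] The orbits are closed embedded submanifolds.

The hypothesis of the next lemma is necessary, as observed in [LTX].

**Lemma 7.** *Let $Q$ be a representation of a proper groupoid $G$. If the identity component of each $G_x$ acts trivially on $Q_x$, then $Q$ has a basic connection.*

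*Proof.* Take $\Sigma\cong B$ as in (P2). Averaging gives a connection in $Q|_B$ preserved by each element of $G_x$. Radial parallel transport then identifies $Q|_B$ equivariantly with $B\times Q_x$. The homomorphism $G_x\to GL(Q_x)$ is locally constant, so the trivial connection is basic for $G|_\Sigma$.

By transversality, $t:s^{-1}(\Sigma)\to M$ is a submersion onto an invariant open set $O$. A curve in $Q|_O$ can thus be written locally as $g\cdot z$, with $g$ a curve in $s^{-1}(\Sigma)$ and $z$ a curve in $Q|_\Sigma$. Define
$$D(g\cdot z)=g\cdot Dz .$$
Two choices of $g$ differ by a curve in $G|_\Sigma$, so this is well defined. Using local sections of $t:s^{-1}(\Sigma)\to O$, we see that it is a smooth connection. It is basic by construction.

Glue these connections with an invariant partition of unity (P3). The result is basic. ∎

### Proof of Theorem B(1)

Differentiation gives (i)⇒(ii). For (ii)⇒(iii), apply Lemma 1 to $q^*V$, and note that $q$ maps the identity component of $\tilde G_x$ onto that of $G_x$.

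Assume (iii). Lemma 7 gives basic connections on $K$ and $N$. By (P1), $\omega=\delta\eta$ for some $\eta$. So $\nabla^W\omega=\delta(\nabla^W\eta)$, and Theorem C gives (i).

Now let $V=TG$. The rank condition says that $G$ is regular. The identity component of $G_x$ acts trivially on $\mathfrak g_x$ if and only if $\mathfrak g_x$ is abelian. It remains to see that, for regular $G$, it always acts trivially on $\nu_x$.

Extend an element of $\mathfrak g_x$ to a local section $a$ of $\ker\rho$. The local bisections $b=\exp(\tau a)$ cover the identity of $M$. So $db(Y)$ has source and target $Y$ for every $Y\in T_xM$. Hence $b(x)$ acts trivially on $\nu_x$, and such elements generate the identity component. ∎

### Proof of Theorem B(2)

Let $p\in\mathcal P(V)$, viewed as a smooth map $\Lambda\to T^*M\otimes W$. We construct a multiplicative $W$-valued 1-form on $\tilde G$ that restricts to $p$ on $\Lambda$.

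Choose local sections $\sigma_i$ of $q$ and a partition of unity $\chi_i$ on $G$ subordinate to their domains. For $g\in\tilde G$, put
$$u(g)=\sum_i\chi_i(q(g))\;p\big(\sigma_i(q(g))^{-1}g\big)\ \in\ T^*_{s(g)}M\otimes W_{s(g)} .$$
Then $u$ is smooth and $u(g\lambda)=u(g)+p(\lambda)$. For $X\in T_h\tilde G$ and $g\in\tilde G$ with $s(g)=t(h)$, put
$$\beta(g,X)=h\cdot\big(u(gh)(sX)\big)-u(g)(tX)\ \in\ W_{t(h)} .$$
Replacing $g$ by $g\lambda$ changes $\beta$ by
$$h\cdot\big(p(h^{-1}\lambda h)(sX)\big)-p(\lambda)(tX),$$
which is zero by equivariance. So $\beta$ is a smooth function of $q(g)$ and $X$. We may therefore average over the source fibres of $G$, although $\tilde G$ need not be proper. Define
$$\theta(X)=\int_{s^{-1}(t(h))\subset G}\beta(g,X)\,d\mu_{t(h)}(g).$$

For composable $X\in T_h\tilde G$ and $Y\in T\tilde G$, the definition of $\beta$ gives
$$\beta(g,XY)=\beta(g,X)+h\cdot\beta(gh,Y).$$
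By right invariance of $\mu$, we get $\theta(XY)=\theta(X)+h\cdot\theta(Y)$.

If $X\in T_\lambda\Lambda$, then $sX=tX$ and $\lambda$ acts trivially on $W$. So $\beta(g,X)=p(\lambda)(sX)$ for all $g$, and hence $\theta(X)=p(\lambda)(sX)$.

Now define an $\operatorname{End}(q^*V)$-valued form by
$$S(X,v)=\big(\theta(X)[tv]\big)\cdot0_h,\qquad X\in T_h\tilde G .$$
It is multiplicative. This follows from the cocycle identity for $\theta$ and from
$$(k\cdot0_h)(k'\cdot0_{h'})=(k+h\cdot k')\cdot0_{hh'}.$$
Take $\nabla\in\operatorname{Mult}(V)$, which exists by part (1). Then $q^*\nabla+S$ is multiplicative, and by (8) its periods are $p$. So $\operatorname{per}$ is surjective. The last assertion follows from Theorem A. ∎

### Proof of Theorem B(3)

Sufficiency of $(*)$ is part of Theorem A. For necessity, note that the proper submersion $s$ is a locally trivial bundle. So $\Lambda\to M$ is a locally trivial bundle of finitely generated groups. Since $G$ is regular, the spaces
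$$Q_x=\operatorname{Hom}\big(\Lambda_x,\operatorname{Hom}(\nu_x\otimes N_x,K_x)\big)$$
form a smooth representation $Q$, and $\mathcal P(V)$ is its space of invariant sections.

Suppose $(*)$ fails at $x$, so that $Q_x$ contains a nonzero $G_x$-invariant vector. Extend it equivariantly over the orbit of $x$. By (P4), it extends further to a section $\xi$ of $Q$. The section
$$y\mapsto\int g^{-1}\cdot\xi(t(g))\,d\mu_y(g)$$
is invariant and is nonzero at $x$. So $\mathcal P(V)\ne0$, and by part (2) $\operatorname{Lie}$ is not bijective. ∎

## 6. Examples and an application

In this section $V=TG$.

**Integration can fail on a compact groupoid.** Let $G=M\times\mathbb T^r$ be a trivial bundle of tori, with $M$ compact and $r,\dim M\ge1$. Then
$$\mathcal P(TG)=\Gamma\big(\operatorname{Hom}(\mathbb R^r\otimes TM\otimes TM,\mathbb R^r)\big).$$
By Theorem B, the IM connections that integrate to $G$ form a nonempty affine subspace of infinite codimension.

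**Equivariance in $(*)$ matters.** Take the gauge groupoid of the principal $O(2)$-bundle $SO(3)\times S^1\to\mathbb{RP}^2\times S^1$. Let $G$ be its product with the unit groupoid of a circle. The spaces $H_1(s^{-1}(x);\mathbb R)$, $\nu_x$ and $\mathfrak g_x$ are all nonzero. The group $G_x=O(2)$ acts trivially on the first two and by the determinant on the third. So $(*)$ holds, and every IM connection integrates.

**Properness cannot be dropped from Theorem B(1).** Regard $\tilde G=\mathbb R\times\mathbb R$ as a trivial bundle of additive groups over the first factor. Put
$$\Lambda=(\mathbb R\times\{0\})\cup\{(x,n/x):x>0,\ n\in\mathbb Z\}.$$
This is a closed subgroupoid, étale over $\mathbb R$. So $G=\tilde G/\Lambda$ is a Hausdorff, source-connected, regular Lie groupoid with abelian isotropy. It has IM connections, for instance the one given by the flat connection on $\mathbb R^2$.

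By the Leibniz rule for $\mathcal F$ in the definition of IM connections in [PSV], every IM connection satisfies
$$\mathcal F(a)=(a''+c_1a'+c_0a)\,dx\otimes dx$$
for some $c_0,c_1\in C^\infty(\mathbb R)$. Apply Proposition 4 to $b_\tau(x)=[(x,\tau/x)]$ for $x>0$. The period is
$$\mathcal F(1/x)=x^{-3}(2-c_1x+c_0x^2)\,dx\otimes dx,$$
which is nonzero for small $x>0$. So $G$ has no multiplicative connection. Thus the global obstruction class of [PSV] can be nonzero on a source-connected groupoid whose infinitesimal Atiyah class vanishes.

**Corollary 8.** *A proper symplectic groupoid $(G,\Omega)$ has a multiplicative torsion-free connection with $\nabla\Omega=0$ if and only if the Poisson structure on $M$ is regular.*

*Proof.* Necessity is Lemma 1. A regular Poisson structure has abelian isotropy Lie algebras, so Theorem B gives a multiplicative connection. Its torsion-free part $\nabla$ is again multiplicative [PSV, Proposition 3.3].

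Define $S$ by $\Omega(S(X,Y),Z)=(\nabla_X\Omega)(Y,Z)$. Differentiate the identity $\Omega(YY',ZZ')=\Omega(Y,Z)+\Omega(Y',Z')$ along composable curves and use (3). This shows that the triple
$$\big(S(X,Y),\ S(X',Y'),\ S(XX',YY')\big)$$
is symplectically orthogonal to the graph of multiplication in $G\times G\times\overline G$. That graph is Lagrangian, so the triple is tangent to it. Hence $S$ is multiplicative.

The classical correction $\nabla_XY+\frac13\big(S(X,Y)+S(Y,X)\big)$ is therefore multiplicative. It is torsion-free, and it preserves $\Omega$ because $d\Omega=0$. ∎
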